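\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\Hc}{{\mathcal H}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\title[Cellularization and quotients]{Cellularization of classifying spaces and quotients of fusion systems}
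\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $BP$-cellularization of the classifying space of every
$p$-local compact group and every compact Lie group, for any
non-trivial finite $p$-group $P$. The answer is given in terms of a map
$B\F\to B(\F/T)$, which we construct for every strongly closed subgroup
$T$. For finite groups the resulting formula does not depend on the
classification of the finite simple groups. In all cases the
cellularization is either aspherical or has infinitely many non-trivial
homotopy groups.
\end{abstract}

\maketitle

\section*{Introduction}

The cellularization $CW_AX\to X$ of Dror Farjoun \cite{DF96} extracts
from a pointed space $X$ the part that can be assembled from copies of a
given space $A$. Flores and Scherer \cite{FS07} proved that, for a finite
group $G$, the space $CW_{B\Z/p}BG$ is the classifying space of a finite
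$p$-group or has infinitely many non-trivial homotopy groups. They
computed it when its higher homotopy has no $p$-torsion, and showed that
such torsion can be created by the fusion in $G$.

Later work made this link precise in several cases. Flores and Foote
\cite{FF11} described $CW_{B\Z/p}BG$ for all finite $G$. Their proof uses
the classification of groups with a strongly closed subgroup
\cite{Foo97,FF09}, and through it the classification of the finite simple
groups. For a saturated fusion system $\F$ over a finite $p$-group $S$
and a finite $p$-group $P$, let $Cl_\F(P)$ be the smallest strongly closed
subgroup containing the images of all homomorphisms $P\to S$. Carri\'on
Santiago, Castellana and Gavira-Romero \cite{CCG} proved that $B\F$ is
$BP$-cellular exactly when $Cl_\F(P)=S$. They computed $CW_{BP}B\F$ when
$Cl_\F(P)$ is normal in $\F$, and for a family of exotic systems. In the
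compact setting, Castellana and Flores \cite{CF15} obtained a dichotomy
for connected Lie groups and $A=B\Z/p$. With Gavira-Romero \cite{CFG}
they computed $CW_{B\Z/p^m}(BG^\wedge_p)$ for connected $G$, and treated
$p$-local compact groups in cases where the answer is the fiber of the
rationalization.

In this paper we solve the problem with no assumption of normality,
connectedness or finiteness on the fusion system. A strongly closed
subgroup $T$ always has a quotient fusion system $\F/T$. When $T$ is not
normal, however, there is no evident map between the classifying spaces.
Our first result provides one.

\vspace{.4cm}
\noindent{\bf Theorem \ref{quotient}.} \emph{Let $(S,\F,\Li)$ be a
$p$-local compact group and $T\le S$ a strongly closed subgroup. Then
$BS\to B(S/T)$ extends to a map $\gamma_T:B\F\to B(\F/T)$. It is
universal among the maps from $B\F$ to connected $p$-complete
$\Sigma B\Z/p$-null spaces which are null-homotopic on $BT$.}
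\vspace{.4cm}

Call a pointed connected space $A$ \emph{admissible} if
$P_{B\Z/p}A\simeq *$ and $H^1(A;\Fp)\neq0$. Examples are the spaces $BP$,
where $P$ is a non-trivial finite $p$-group or, more generally, a
discrete $p$-toral group which is not a torus. We write $\Phi[1/p]$ for
the Bousfield--Kan $\Z[1/p]$-completion of a space $\Phi$.

\vspace{.4cm}
\noindent{\bf Theorem \ref{main}.} \emph{Let $A$ be admissible. Let $X$
be a connected space with finite fundamental group and
$X^\wedge_p\simeq B\F$ for a $p$-local compact group $(S,\F,\Li)$. Assume
that the images of $\pi_1A$ generate a subgroup of $p$-power index in
$\pi_1X$. Then there is a fibration
$$CW_AX\longrightarrow\Phi\longrightarrow\Phi[1/p],$$
where $\Phi$ is the homotopy fiber of $X\to B(\F/T)$, and $T$ is the
smallest strongly closed subgroup for which this map annihilates all maps
$A\to X$.}
\vspace{.4cm}

The assumption on $\pi_1X$ always holds for $X=B\F$. For $X=BG$, with $G$
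compact Lie, it holds after passing to an open subgroup, which does not
change the cellularization. In both cases $T=Cl_\F(P)$ if $A=BP$. When
$S$ is finite, $CW_{BP}B\F$ is thus simply the fiber of
$B\F\to B(\F/Cl_\F(P))$. For finite groups we obtain the following
extension of the theorem of Flores and Foote, with a proof that uses no
classification.

\vspace{.4cm}
\noindent{\bf Theorem \ref{finite}.} \emph{Let $A$ be admissible and $G$
a finite group generated by the images of $\pi_1A$. With $T$ as above
there is a fibration
$$CW_ABG\longrightarrow BG\longrightarrow
B(N_G(T)/T)^\wedge_p\times\prod_{q\neq p}BG^\wedge_q .$$}
\vspace{.1cm}

In particular $p$-torsion occurs in the higher homotopy groups exactly
when $T\neq S$. Finally, the dichotomy of Flores and Scherer holds in the
whole range.

\vspace{.4cm}
\noindent{\bf Theorem \ref{dichotomy}.} \emph{Let $A$ be admissible. For
any compact Lie group $G$, the space $CW_ABG$ is aspherical or has
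infinitely many non-trivial homotopy groups. For any $p$-local compact
group, $CW_AB\F$ is equivalent to $BT$ or has infinitely many non-trivial
homotopy groups.}
\vspace{.4cm}

Some condition on $A$ is necessary here (Example~\ref{sharp}). We do not
treat non-admissible spaces such as $B\Z/p^\infty$, or $BH$ for a finite
group $H$ which is not a $p$-group.

The idea behind Theorem~\ref{quotient} is to replace each $BP$ by
$B(P/P\cap T)$ in the subgroup decomposition of $B\F$. After this
replacement, a vanishing criterion of Jackowski, McClure and Oliver
\cite{JMO92} shows that the subgroups not containing $T$ contribute
nothing, so the fusion inside $T$ never has to be examined. The case
$T=S$ is the null-homotopy criterion of \cite{CCG}, whose proof served as
a model. Kernels of maps are due to Notbohm \cite{Not94}, and were
applied to cellularization in \cite{CCG,CFG}. Quotients of linking
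systems by normal subgroups are studied in \cite{OV07,Gon}.

\section{Background}

We collect the facts we need, first on cellularization and then on fusion
systems. Our reference for the nullification functor $P_A$ is
\cite{DF96}. A connected space $Z$ is $\Sigma A$-null if and only if
$\Omega Z$ is $A$-null, that is, if and only if the null component of
$\map_*(A,Z)$ is contractible. A space $W$ is \emph{$A$-acyclic} if
$P_AW\simeq *$. The $A$-acyclic spaces include the $A$-cellular ones and
are closed under retracts and telescopes. In a fibration with $A$-acyclic
fiber, the total space is $A$-acyclic if and only if the base is.

\begin{lemma}\label{chacholski}
Let $A$ and $X$ be pointed and connected, and let $N\trianglelefteq\pi_1X$
be generated by the images of $\pi_1A$ under all pointed maps $A\to X$.
There is a fibration $CW_AX\to X\xrightarrow{r}Y$ where $Y$ is
$\Sigma A$-null and $\pi_1Y=\pi_1X/N$. For each connected $\Sigma A$-null
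space $Z$, the map $r^*:[Y,Z]\to[X,Z]$ is injective. Its image consists
of the maps $f$ such that $fa\simeq *$ for all $a:A\to X$.
\end{lemma}

\begin{proof}
Let $C$ be the cofiber of $\bigvee_{[A,X]_*}A\to X$ and
$Y=P_{\Sigma A}C$. The fibration is Chach\'olski's
\cite[Theorem 20.3]{Cha96}, and van Kampen's theorem gives $\pi_1Y$. The
space $\map_*(Y,Z)\simeq\map_*(C,Z)$ is the fiber of
$\map_*(X,Z)\to\prod\map_*(A,Z)$ over the constant map. The component of
that map is contractible, which proves the claim for pointed classes.
Dividing by the action of $\pi_1Z$ gives it for free classes.
\end{proof}

If $X'$ is the cover of $X$ with fundamental group $N$, then $X'\to X$ is
an equivalence on $\map_*(A,-)$, so $CW_AX'\simeq CW_AX$. For a compact
Lie group we may therefore always assume that $N=\pi_0G$.

\begin{lemma}\label{admissible}
An admissible space $A$ has the same null spaces as $B\Z/p$, and all
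$A$-cellular spaces are $\Z[1/p]$-acyclic. If $P$ is discrete $p$-toral,
then $BP$ is $B\Z/p$-acyclic, and it is admissible unless $P$ is a torus.
\end{lemma}

\begin{proof}
For the first claim we must see that $B\Z/p$ is $A$-acyclic. The space
$\widetilde\Z[A]\simeq SP^\infty A$ is $A$-cellular \cite[4.A]{DF96}. The
fibration $\widetilde\Z[A]\to\widetilde\Z[A]\to\widetilde{\mathbb F}_p[A]$
shows that
$\widetilde{\mathbb F}_p[A]\simeq\prod_{i\geq1}K(H_i(A;\Fp),i)$ is
$A$-acyclic, and $B\Z/p$ is a retract of it. The second claim holds since
Eilenberg--Mac Lane spaces of $\Z[1/p]$-modules are $B\Z/p$-null.
Finally $BP$ is obtained from $B\Z/p$ by extensions and a telescope, and
$P$ maps onto $\Z/p$ unless it is a torus.
\end{proof}

We call $Z$ a \emph{test space} if it is connected, $p$-complete and
$\Sigma B\Z/p$-null. We shall use Miller's theorem
\cite[Theorem 1.5]{Mil84} that
$\map_*(W,Y)\simeq\map_*(W,Y^\wedge_p)$ for $Y$ nilpotent and $W$
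connected and $\Z[1/p]$-acyclic. Thus a simply connected space is
$\Sigma B\Z/p$-null if and only if its $p$-completion is.

A \emph{$p$-local compact group} $(S,\F,\Li)$ consists of a discrete
$p$-toral group $S$, a saturated fusion system $\F$ over $S$, and a
centric linking system $\Li$ \cite{BLO07}. The objects of $\Li$ are the
$\F$-centric subgroups. It comes with a functor $\pi:\Li\to\F$, the
identity on objects, and with monomorphisms $\delta_P:P\to\Aut_\Li(P)$,
subject to three axioms.
\begin{itemize}
\item[(A)] $Z(P)$ acts freely on $\Mor_\Li(P,Q)$ through $\delta_P$, and
$\pi$ identifies the orbit set with $\Hom_\F(P,Q)$.
\item[(B)] $\pi(\delta_P(x))$ is conjugation by $x$.
\item[(C)] $\psi\,\delta_P(x)=\delta_Q(\pi(\psi)(x))\,\psi$ for
$\psi\in\Mor_\Li(P,Q)$ and $x\in P$.
\end{itemize}
We write $B\F=|\Li|^\wedge_p$, and $\theta:BS\to B\F$ for the map induced
by $\delta_S$. The notation is justified by the uniqueness of $\Li$
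\cite{Che13,LL15}, which our proofs do not use. The orbit category $\Or$
has the centric subgroups as objects, and morphism sets
$\Inn(Q)\backslash\Hom_\F(P,Q)$. We need the following results. Numbers
refer to \cite{BLO07}.

\begin{itemize}
\item[(F1)] Discrete $p$-toral groups are locally finite and artinian.
Their injective endomorphisms are onto, and a proper subgroup is proper
in its normalizer (Section 1). The morphism sets of $\Or$ are finite
(Lemma 2.5).
\item[(F2)] $B\F$ is $p$-complete and $\pi_1B\F$ is a finite $p$-group
(Proposition 4.4). For $Q$ discrete $p$-toral, every map $BQ\to B\F$ is
homotopic to $\theta\circ B\rho$ for some $\rho:Q\to S$. Two homomorphisms
give homotopic maps exactly when they differ by an isomorphism in $\F$
between their images. The null component of $\map_*(BQ,B\F)$ is
contractible (Theorem 6.3). In particular $B\F$ is a test space.
\item[(F3)] $\Or$ has a full subcategory $\Or^\bullet$ with finitely many
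isomorphism classes whose inclusion has a left adjoint (Lemma 3.2 and
Corollary 3.4). Hence higher limits of contravariant functors are
unchanged by restriction to $\Or^\bullet$.
\item[(F4)] If $M:\Or^{op}\to\Z_{(p)}\text{-mod}$ vanishes outside the
isomorphism class of $P$, then
$\lim^*M\cong\Lambda^*(\Out_\F(P);M(P))$ (Proposition 5.4). This is zero
if some element of order $p$ in $\Out_\F(P)$ acts trivially on $M(P)$
\cite[Proposition 6.1(ii)]{JMO92}.
\item[(F5)] A compact Lie group $G$ with maximal discrete $p$-toral
subgroup $S$ defines a $p$-local compact group with
$B\F\simeq BG^\wedge_p$, where $\theta$ is induced by $S\le G$
(Theorem 9.10).
\end{itemize}

Let $\rho:\mathcal C\to\mathcal D$ be a functor which is the identity on
objects, and let $K(d)$ be the kernel of
$\Aut_{\mathcal C}(d)\to\Aut_{\mathcal D}(d)$. We call $\rho$
\emph{regular} if $K(d)$ acts freely on each $\Mor_{\mathcal C}(c,d)$,
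with orbit set $\Mor_{\mathcal D}(c,d)$; compare \cite{OV07}. The next
lemma is standard. Part (b) is a form of Zabrodsky's lemma
\cite[Proposition 3.5]{Dwy96}.

\begin{lemma}\label{regular}
Let $\rho:\mathcal C\to\mathcal D$ be regular.
\begin{itemize}
\item[(a)] There is a spectral sequence
$\lim^i_{\mathcal D}H^j(K(-);\Fp)\Rightarrow H^{i+j}(|\mathcal C|;\Fp)$,
natural for restriction to full subcategories.
\item[(b)] Suppose that the groups $K(d)$ are discrete $p$-toral and that
$Z$ is connected and $\Sigma B\Z/p$-null. Then
$\map(|\mathcal D|,Z)\to\map(|\mathcal C|,Z)$ is an equivalence onto the
components of the maps which are null-homotopic on every $BK(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\mathcal C|\simeq\hocolim_{d}|\rho/d|$, compatibly with the maps
to $|\mathcal D|=\hocolim_d *$. In the overcategory $\rho/d$, the
morphisms from any object to $(d,\mathrm{id})$ form a free transitive
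$K(d)$-set. So the inclusion of $K(d)$ in $\rho/d$ has a left adjoint, and
$|\rho/d|\simeq BK(d)$. This gives (a). The map in (b) is the homotopy
limit of the maps $Z\to\map(|\rho/d|,Z)$. By Lemma~\ref{admissible} each
of these is an equivalence onto the null component, and (b) follows.
\end{proof}

\section{Quotients by strongly closed subgroups}

In this section $T$ is a strongly closed subgroup of $S$, which means that
$\varphi(P\cap T)\le T$ for all $\varphi\in\Hom_\F(P,S)$. Bars denote
images in $S/T$. The morphisms of the quotient $\bar\F=\F/T$ are the maps
$\bar P\to\bar Q$ induced by $\Hom_\F(P,Q)$, for $P,Q\geq T$. This fusion
system is saturated \cite[Lemma 1.18]{BLO24}. We shall connect $\Li$ to a
linking system $\bar\Li$ for $\bar\F$ by functors
\begin{equation}\label{zigzag}
\Li\longrightarrow\Li_T\longleftarrow\Li_T^{\Hc}\longrightarrow\bar\Li ,
\end{equation}
the last two of which are mod $p$ equivalences.

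Axiom (A) implies that $\Aut_\Li(P)$ acts freely on $\Mor_\Li(P,Q)$, and
that two morphisms lie in the same orbit when their images under $\pi$
differ by an element of $\Aut_\F(P)$. The group $Q$ also acts freely on
$\Mor_\Li(P,Q)$. Indeed, if $\delta_Q(x)\psi=\psi$, then $x$ centralizes
the centric subgroup $\pi(\psi)(P)$. So $x=\pi(\psi)(z)$ with $z\in Z(P)$,
and $z=1$ by (C) and (A). By the same axioms, the orbit set of $Q$ is
$\Mor_\Or(P,Q)$.

Let $\Li_T$ have the same objects as $\Li$, and
$$\Mor_{\Li_T}(P,Q)=\delta_Q(Q\cap T)\backslash\Mor_\Li(P,Q).$$
Composition is well defined by (C), because $T$ is strongly closed. The
functors $\Li\to\Li_T$ and $\Li_T\to\Or$ are regular, with kernels
$Q\cap T$ and $Q/(Q\cap T)$ respectively.

Let $\Hc$ be the set of subgroups $P\geq T$ such that $\bar P$ is
$\bar\F$-centric. By (F1) every morphism of $\F$ defined on $T$ maps $T$
onto itself. So $\Hc$ is closed under $\F$-conjugacy and overgroups. Its
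members are $\F$-centric, since $C_{\bar S}(\bar P)\le\bar P$ implies
$C_S(P)\le P$. Write $\Li_T^\Hc$ and $\Or^\Hc$ for the full subcategories
with object set $\Hc$.

\begin{proposition}\label{pruning}
The inclusion $|\Li_T^\Hc|\to|\Li_T|$ is a mod $p$ equivalence.
\end{proposition}

\begin{proof}
Let $P$ be $\F$-centric and not in $\Hc$. We claim that, after replacing
$P$ by an $\F$-conjugate, there is an element $x\in N_S(P)\smallsetminus P$
which acts trivially on $P/(P\cap T)$. If $T\not\le P$, then $P$ is proper
in $N_{PT}(P)=P\,N_T(P)$. Any $x\in N_T(P)\smallsetminus P$ will do,
because $[x,P]\le P\cap T$. If $T\le P$, then $\bar P$ is not centric, and
we may assume $C_{\bar S}(\bar P)\not\le\bar P$. Then we take $x\notin P$
with $[x,P]\le T$. This proves the claim.

As $C_S(P)\le P$, the class of $x$ in $\Out_\F(P)$ is a non-trivial
$p$-element. So for every centric $P\notin\Hc$, some element of order $p$
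in $\Out_\F(P)$ acts trivially on
$$M(P)=H^j(P/(P\cap T);\Fp).$$

Let $M_0\subseteq M$ be the subfunctor which agrees with $M$ outside $\Hc$
and vanishes on $\Hc$. By (F3), the restriction of $M_0$ to $\Or^\bullet$
has a finite filtration in which each quotient is concentrated on the
class of a single $P\notin\Hc$, with value $M(P)$. Extend such a quotient
by zero to $\Or$. By (F3) and (F4) all its higher limits vanish. Hence
$\lim^*_\Or M_0=0$.

Since $\Hc$ is closed under conjugacy and overgroups, a chain of morphisms
which starts in $\Hc$ stays in $\Hc$. So the standard cochain complexes of
$M/M_0$ over $\Or$ and of $M$ over $\Or^\Hc$ coincide. Therefore
$\lim^*_\Or M\to\lim^*_{\Or^\Hc}M$ is an isomorphism for every $j$, and we
conclude by Lemma~\ref{regular}(a).
\end{proof}

\begin{proposition}\label{linking}
There are a centric linking system $\bar\Li$ for $\bar\F$ and a functor
$\Li_T^\Hc\to\bar\Li$, compatible with the maps $\delta$, which induces a
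mod $p$ equivalence of nerves.
\end{proposition}

\begin{proof}
Let $P,Q\in\Hc$. By (C) we have
$\Mor_{\Li_T}(P,Q)=\Mor_\Li(P,Q)/\delta_P(T)$. Let $E(P)$ be the kernel of
$\Aut_{\Li_T}(P)\to\Aut(\bar P)$. If two elements of $\Hom_\F(P,Q)$ induce
the same map on $\bar P$, then they have the same image, as both images
contain $T$. So they differ by an element of $\Aut_\F(P)$ inducing the
identity on $\bar P$. It follows that $E(P)$ acts freely on
$\Mor_{\Li_T}(P,Q)$, with orbit set $\Hom_{\bar\F}(\bar P,\bar Q)$.

The group $\Aut_{\Li_T}(P)$ is an extension of $\Out_\F(P)$ by $\bar P$.
We have $E(P)\cap\bar P=Z(\bar P)$, and this subgroup is central in $E(P)$
by (C). The quotient $E(P)/Z(\bar P)$ embeds in the kernel of
$\Out_\F(P)\to\Out(\bar P)$.

This kernel has order prime to $p$. To see it we may assume that $P$ is
fully normalized, so that $\Out_S(P)$ is a Sylow subgroup of the finite
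group $\Out_\F(P)$. If $x\in N_S(P)$ induces an inner automorphism of
$\bar P$, then $\bar x\in\bar P\,C_{\bar S}(\bar P)=\bar P$, and so
$x\in P$. Thus the kernel meets $\Out_S(P)$ trivially. Consequently
$E(P)=Z(\bar P)\times E_0(P)$, where $E_0(P)$ is finite and consists of
the elements of order prime to $p$. Set
$$\Mor_{\bar\Li}(\bar P,\bar Q)=\Mor_{\Li_T}(P,Q)/E_0(P).$$

Given $\psi\in\Mor_{\Li_T}(P,Q)$ and $e\in E(Q)$, there is a unique
$e'\in E(P)$ with $e\psi=\psi e'$. The map $e\mapsto e'$ is a
homomorphism, so it sends $E_0(Q)$ into $E_0(P)$. Hence composition in
$\bar\Li$ is well defined. Since $\bar P\cap E_0(P)=1$, the map $\delta_P$
induces a monomorphism $\bar P\to\Aut_{\bar\Li}(\bar P)$. Axiom (A) holds
because $E(P)/E_0(P)=Z(\bar P)$, and (B) and (C) are inherited from $\Li$.

Finally, the opposite of $\Li_T^\Hc\to\bar\Li$ is regular, and its kernels
are finite of order prime to $p$. It is a mod $p$ equivalence by
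Lemma~\ref{regular}(a).
\end{proof}

We write $B(\F/T)=|\bar\Li|^\wedge_p$, and $\bar\theta:B\bar S\to B(\F/T)$
for its structure map.

\begin{theorem}\label{quotient}
Let $(S,\F,\Li)$ be a $p$-local compact group and $T\le S$ a strongly
closed subgroup. There is a map $\gamma_T:B\F\to B(\F/T)$ such that
$\gamma_T\theta$ is homotopic to
$BS\to B\bar S\xrightarrow{\bar\theta}B(\F/T)$. For every test space $Z$,
$$\gamma_T^*:\map(B(\F/T),Z)\longrightarrow\map(B\F,Z)$$
is an equivalence onto the components of the maps which are
null-homotopic on $BT$.
\end{theorem}

\begin{proof}
Define $\gamma_T$ by $p$-completing the nerves in \eqref{zigzag} and using
Propositions \ref{pruning} and~\ref{linking}. The formula for
$\gamma_T\theta$ holds because $S\in\Hc$. As $Z$ is $p$-complete,
$\gamma_T^*$ is identified with $\map(|\Li_T|,Z)\to\map(|\Li|,Z)$. By
Lemma~\ref{regular}(b), this is an equivalence onto the components of the
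maps which are null-homotopic on $B(Q\cap T)$ for all centric $Q$.

By (C), a lift to $\Li$ of the inclusion $Q\le S$ is a natural
transformation from $\delta_Q$ to $\delta_S|_Q$. So $B(Q\cap T)\to|\Li|$
factors through $BT$ up to homotopy, and the condition for $Q=S$ implies
all the others.
\end{proof}

Following Notbohm, the \emph{kernel} of a map $f$ from $B\F$ to a test
space is the set of $x\in S$ such that $f\theta$ is null-homotopic on
$B\langle x\rangle$. By (F2), $\ker\gamma_T=T$. The next lemma is known
\cite{Not94,CCG,CFG}, and we include the short proof.

\begin{lemma}\label{kernel}
The set $K=\ker f$ is a strongly closed subgroup, and $f\theta$ is
null-homotopic on $BK$.
\end{lemma}

\begin{proof}
By (F2), $K$ is closed under $\F$-conjugacy. We show by induction on $|Q|$
that $f\theta$ is null-homotopic on $BQ$ for every finite subgroup $Q$
generated by elements of $K$.

Let $Q\neq1$, and let $R$ be maximal among the proper normal subgroups of
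$Q$ generated by elements of $K$. By induction and
Lemma~\ref{regular}(b), the restriction to $BQ$ factors through a map $g$
on $B(Q/R)$. Choose $y\in(K\cap Q)\smallsetminus R$. By maximality the
$p$-group $Q/R$ is normally generated by $yR$, so
$\langle y\rangle\to Q/R$ is onto. The composite of $g$ with
$B\langle y\rangle\to B(Q/R)$ is null-homotopic. Hence so is $g$, by
Lemma~\ref{regular}(b) again.

As $S$ is locally finite, it follows that $K$ is a subgroup. It is the
union of an increasing sequence of finite groups $K_n$. The null
components of the spaces $\map_*(BK_n,Z)$ are contractible, where $Z$ is
the target of $f$, and so is their homotopy limit. Thus $f\theta$ is
null-homotopic on $BK$.
\end{proof}

\begin{corollary}\label{factor}
Let $f:B\F\to Z$ be a map to a test space, with kernel $K$. Then
$f\simeq g\gamma_K$ for a map $g$ which is unique up to homotopy and has
trivial kernel. If $A$ is admissible and $b:A\to B\F$ is any map, then
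$fb\simeq *$ if and only if $\gamma_Kb\simeq *$.
\end{corollary}

\begin{proof}
Theorem~\ref{quotient} and Lemma~\ref{kernel} give $g$. If
$\bar x\in\ker g$ then $x\in\ker f$, so $\ker g=1$. By (F2), only the null
component of $\map_*(B\Z/p,B(\F/K))$ is then sent to the null component of
$\map_*(B\Z/p,Z)$. Both are contractible, so the base point component of
the fiber of $g$ is $B\Z/p$-null, and hence $A$-null. If $fb\simeq *$,
then $\gamma_Kb$ lifts to this component and is null-homotopic. The
converse is clear.
\end{proof}

\section{The cellularization}

We now show that the base of Chach\'olski's fibration has, after
$p$-completion, the same universal property as a suitable quotient of
$B\F$. Let $A$ be admissible, let $X$ be connected with finite fundamental
group, and let $c:X\to X^\wedge_p\simeq B\F$ be the completion map.

Consider the strongly closed subgroups $K$ such that
$\gamma_Kca\simeq *$ for all $a:A\to X$. The group $S$ is one of them. If
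$K$ and $K'$ are two, then so is $K\cap K'$, by Corollary~\ref{factor}
applied to $(\gamma_K,\gamma_{K'})$. Since $S$ is artinian there is a
smallest such subgroup, which we denote by $T(A,X)$.

Suppose that $A=BP$ with $P$ discrete $p$-toral, and that $X$ is $B\F$ or
the classifying space of a compact Lie group. By (F2) and (F5), the maps
$ca$ are exactly the maps $\theta\circ B\rho$ with $\rho:P\to S$. Moreover
$\gamma_K\theta\circ B\rho\simeq *$ if and only if $\rho(P)\le K$. Hence
$$T(BP,X)=Cl_\F(P).$$

\begin{theorem}\label{main}
Let $A$ and $X$ be as above, and assume that the subgroup $N$ generated by
the images of $\pi_1A$ has $p$-power index in $\pi_1X$. Let $T=T(A,X)$,
and let $\Phi$ be the homotopy fiber of $\gamma_Tc:X\to B(\F/T)$. Then the
base $Y$ of the fibration of Lemma~\ref{chacholski} satisfies
$Y^\wedge_p\simeq B(\F/T)$ under $X$, and there is a fibration
$$CW_AX\longrightarrow\Phi\longrightarrow\Phi[1/p].$$
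\end{theorem}

\begin{proof}
The group $\pi_1Y=\pi_1X/N$ is a finite $p$-group. So $Y^\wedge_p$ is
$p$-complete, and by the fiber lemma \cite[II.5.1]{BK72} it has the same
fundamental group as $Y$ and universal cover $\widetilde Y^\wedge_p$. The
space $\widetilde Y$ is $\Sigma B\Z/p$-null by Lemma~\ref{admissible}, so
$Y^\wedge_p$ is a test space by Miller's theorem. Write
$\eta:Y\to Y^\wedge_p$ for the completion, and $f:B\F\to Y^\wedge_p$ for
the completion of $r$. Thus $fc\simeq\eta r$.

For all $a:A\to X$ we have $fca\simeq *$. By Corollary~\ref{factor} and
the minimality of $T$, this gives $T\le\ker f$. So $f\simeq g\gamma_T$ for
some $g:B(\F/T)\to Y^\wedge_p$. In the other direction, $B(\F/T)$ is
$\Sigma A$-null and $\gamma_Tca\simeq *$ for all $a$. By
Lemma~\ref{chacholski} there is a map $h:Y^\wedge_p\to B(\F/T)$ with
$h\eta r\simeq\gamma_Tc$, and hence $hf\simeq\gamma_T$.

Now $hg\gamma_T\simeq\gamma_T$, so $hg\simeq\mathrm{id}$ by
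Theorem~\ref{quotient}. Also $gh\eta r\simeq g\gamma_Tc\simeq\eta r$, so
$gh\eta\simeq\eta$ by Lemma~\ref{chacholski}, and
$gh\simeq\mathrm{id}$. Therefore $h$ is an equivalence.

Let $E$ be the fiber of $\eta$. It is also the fiber of
$\widetilde Y\to\widetilde Y^\wedge_p$, so it is connected and nilpotent,
with uniquely $p$-divisible homotopy groups. The factorization
$\gamma_Tc\simeq h\eta r$ gives a fibration $CW_AX\to\Phi\to E$. Its fiber
is $\Z[1/p]$-acyclic, so $\Phi\to E$ is a $\Z[1/p]$-homology equivalence.
As $E$ is $\Z[1/p]$-complete, $E\simeq\Phi[1/p]$.
\end{proof}

\begin{corollary}\label{finitefusion}
If $S$ is finite, $A$ is admissible and $T=T(A,B\F)$, then $CW_AB\F$ is
the homotopy fiber of $\gamma_T:B\F\to B(\F/T)$.
\end{corollary}

\begin{proof}
The homotopy groups of $B\F$ and $B(\F/T)$ are finite $p$-groups
\cite[Lemma 7.6]{CL09}. So are those of $\Phi$, and hence
$\Phi[1/p]\simeq *$.
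\end{proof}

\begin{theorem}\label{finite}
Let $A$ be admissible, $G$ a finite group generated by the images of
$\pi_1A$, and $T=T(A,BG)$. There is a fibration
$$CW_ABG\longrightarrow BG\longrightarrow
B(N_G(T)/T)^\wedge_p\times\prod_{q\neq p}BG^\wedge_q ,$$
whose base is simply connected.
\end{theorem}

\begin{proof}
Put $G_1=N_G(T)$, and let $\F_1$ be its fusion system over $S$. The
linking system of $G$ has morphism sets $N_G(P,Q)/O^p(C_G(P))$, where
$N_G(P,Q)$ is the transporter \cite{BLO03}. If $P\geq T$, then
$N_G(P,Q)$ is contained in $G_1$. So $G$ and $G_1$ give the same quotient
fusion system and the same category $\Li_T^\Hc$, and
$B(\F/T)=B(\F_1/T)$.

The maps $BG_1\to B(\F_1/T)$ and $BG_1\to B(G_1/T)^\wedge_p$ are both
universal among maps to test spaces which are null-homotopic on $BT$, by
Theorem~\ref{quotient} and Lemma~\ref{regular}(b). Hence
$B(\F/T)\simeq B(G_1/T)^\wedge_p$, and this is $Y^\wedge_p$ by
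Theorem~\ref{main}.

The space $Y$ is simply connected and $r$ is a $\Z[1/p]$-homology
equivalence. So $Y$ is rationally trivial, and
$Y^\wedge_q\simeq BG^\wedge_q$ for $q\neq p$. All the $Y^\wedge_q$ have
finite homotopy groups, and almost all are contractible. The arithmetic
square then gives $Y\simeq\prod_qY^\wedge_q$.
\end{proof}

\section{The higher homotopy groups}

In this section we decide when the cellularization can have only finitely
many non-trivial homotopy groups. We start with an elementary
observation, of the kind used in \cite{Lev95,FS07}.

\begin{lemma}\label{top}
Let $q$ be a prime and $W$ a connected $\Sigma B\Z/q$-null space with
$\pi_iW=0$ for $i>n$. If $n\geq2$, then $\pi_nW$ has no $q$-torsion. If
$n\geq3$, it is also $q$-divisible.
\end{lemma}

\begin{proof}
The spaces $\Omega^kW$ are $B\Z/q$-null for $k\geq1$. Taking $k=n-1$ gives
$\Hom(\Z/q,\pi_nW)=0$. For $n\geq3$, the base point component of
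$\Omega^{n-2}W$ fibers over $K(\pi_{n-1}W,1)$ with fiber $K(\pi_nW,2)$.
Pointed mapping spaces into the base are discrete. So
$H^2(\Z/q;\pi_nW)\cong\pi_nW/q$ injects into the trivial set
$[B\Z/q,\Omega^{n-2}W]_*$.
\end{proof}

For finite groups we can now say exactly which of the three cases found
in \cite{FS07} occurs.

\begin{corollary}\label{trichotomy}
In the situation of Theorem~\ref{finite}, let $W=CW_ABG$.
\begin{itemize}
\item[(i)] If $G$ is a $p$-group, then $T=S$ and $W\simeq BG$.
\item[(ii)] If $G$ is not a $p$-group and $T=S$, then infinitely many of
the groups $\pi_nW$, $n\geq2$, are non-trivial, and none has $p$-torsion.
\item[(iii)] If $T\neq S$, then infinitely many of them have $p$-torsion.
\end{itemize}
\end{corollary}

\begin{proof}
For $n\geq2$ we have $\pi_nW\cong\pi_{n+1}Y$. Each factor $Y^\wedge_q$ of
$Y$ is simply connected and $\Sigma B\Z/q$-null, and its homotopy groups
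are finite $q$-groups. By Lemma~\ref{top} it is contractible or has
infinitely many non-trivial homotopy groups. By (F2) it is contractible
exactly when $q\nmid|G|$, if $q\neq p$, and exactly when $T=S$, if $q=p$.
If $G$ is a $p$-group, then the simply connected space $B(G/T)$ is a
point, so $T=G$.
\end{proof}

\begin{example}
{\rm Let $p$ be odd and $G=PSL_2(\ell)$, where $\ell$ is a prime power and
$p^n$, with $n\geq1$, is the exact power of $p$ dividing $\ell-1$. The
group $G$ is simple and $S$ is cyclic of order $p^n$. For $A=B\Z/p^k$ with
$1\le k<n$, the subgroup $T$ has order $p^k$ and its normalizer is
dihedral. So $Y^\wedge_p\simeq B(\Z/p^{n-k}\rtimes\Z/2)^\wedge_p$. For
$k\geq n$ we have $T=S$. Thus $CW_{B\Z/p^k}BG$ has $p$-torsion in its
higher homotopy groups if and only if $k<n$.}
\end{example}

The compact case needs two more lemmas. The second accounts for the
rational homotopy which can appear in $\Phi[1/p]$.

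\begin{lemma}\label{finiteness}
For $n\geq2$, the group $\pi_nB\F$ is a finitely generated $\Z_p$-module.
In the situation of Theorem~\ref{main}, the cokernel of
$\pi_2X\to\pi_2Y$ is a torsion group.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{regular}(a) to $\Li\to\Or$. By (F1) and (F3), each term
of the spectral sequence is a higher limit of finite groups over a finite
category. So $H_*(B\F;\Fp)$ has finite type. As $\pi_1B\F$ is a finite
$p$-group, the universal cover is $p$-complete and also has mod $p$
homology of finite type. This proves the first claim.

Let $X'$ be the cover of $X$ with fundamental group $N$. The fiber of
$X'\to\widetilde Y$ is $CW_AX$, which is rationally acyclic. Since $N$ is
finite, $\pi_2X\otimes\Q$ maps onto $H_2(X';\Q)\cong\pi_2Y\otimes\Q$.
\end{proof}

\begin{lemma}\label{invariants}
Let a finite $p$-group $\Pi$ act linearly and non-trivially on a
$\Q_p$-vector space $U$. Then $K(U,2)_{h\Pi}[1/p]$ has infinitely many
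non-trivial homotopy groups.
\end{lemma}

\begin{proof}
Some non-trivial irreducible $\Q\Pi$-module occurs in $U$, and it does so
with infinite multiplicity, because isotypic components are
$\Q_p$-subspaces. Let $V$ be a direct summand of $U$ consisting of three
copies of it. The space $E'=K(V,2)_{h\Pi}[1/p]$ is a retract of
$K(U,2)_{h\Pi}[1/p]$, so it suffices to treat $E'$.

This is a simply connected rational space of finite type
\cite[VII.3.2]{BK72}. Its cohomology is $R=\Sym(V^*)^\Pi$. It is formal,
as one sees by taking invariants in the equivariant model
$(\Sym(V^*),0)$ of $K(V,2)$.

By a theorem of Kac and Watanabe \cite{KW82}, a finite linear group whose
ring of invariants is a complete intersection is generated by elements
$g$ with $\operatorname{rank}(g-1)\le2$. Here every element which acts
non-trivially has $\operatorname{rank}(g-1)\geq3$. So $R$ is not a
complete intersection. By Gulliksen's theorem \cite{Gul71} (see also
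\cite[Section 7]{Avr98}), the minimal model of $R$ then has infinitely
many generators. By formality it is the Sullivan minimal model of $E'$
\cite{HS79}. Since there are finitely many generators in each degree, the
lemma follows.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $A$ be admissible.
\begin{itemize}
\item[(a)] For any compact Lie group $G$, the space $CW_ABG$ is aspherical
or has infinitely many non-trivial homotopy groups.
\item[(b)] For any $p$-local compact group $(S,\F,\Li)$, the space
$CW_AB\F$ is equivalent to $BT$, with $T=T(A,B\F)$, or has infinitely many
non-trivial homotopy groups.
\end{itemize}
\end{theorem}

\begin{proof}
Let $W$ be the cellularization, and assume that it has only finitely many
non-trivial homotopy groups.

(a) We may assume $N=\pi_0G$, so that $Y$ is simply connected. For every
prime $q$ the space $Y^\wedge_q$ is $\Sigma B\Z/q$-null, since it is
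$BG^\wedge_q$ or $B(\F/T)$. Hence so is $Y$. The same holds for $BG$ by
the Sullivan conjecture \cite{Mil84}, and therefore for $W$. Moreover
$H_*(Y;\Z[1/p])\cong H_*(BG;\Z[1/p])$ has finite type. So
$\pi_iW\otimes\Z[1/p]$ is finitely generated over $\Z[1/p]$ for $i\geq2$.

Suppose that the last non-trivial homotopy group $\pi_nW$ has $n\geq2$.
If $n\geq3$, it is a non-zero rational vector space by Lemma~\ref{top},
which contradicts finite generation. So $n=2$, and $V=\pi_2W\otimes\Q$ is
finite dimensional and non-zero by the same lemma. By
Lemma~\ref{finiteness}, $\Gamma=\pi_1W$ is an extension of $\pi_0G$ by an
abelian torsion group. It is therefore locally finite, and acts on $V$
through a finite quotient, since the finite subgroups of $GL(V)$ have
bounded order. Then $H_*(W;\Q)\cong\Sym(V)_\Gamma$ is non-zero in some
positive degree. This is impossible, because $W$ is rationally acyclic.

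(b) Write $B=B(\F/T)$ and $E=\Phi[1/p]$. The space $\Phi$ is
$\Sigma B\Z/p$-null. By Lemma~\ref{finiteness}, $\pi_n\Phi$ is a finitely
generated $\Z_p$-module for $n\geq2$. For large $n$ it is isomorphic to
the $p$-divisible group $\pi_nE$, so both vanish. Lemma~\ref{top} now
shows that $\pi_n\Phi=0$ for $n\geq3$ and that $\pi_2\Phi\cong\Z_p^{\,s}$
for some $s$.

The group $\Pi=\pi_1\Phi$ is an extension of a finite $p$-group by the
cokernel $D$ of $\pi_2B\F\to\pi_2B$, which is a finitely generated
$\Z_p$-module. Since $B\simeq Y^\wedge_p$, we have
$\pi_2Y/p\cong\pi_2B/p$. By Lemma~\ref{finiteness}, $D/p$ is then
generated by the images of torsion elements of $D$. So $D$ is finite, and
$\Pi$ is a finite $p$-group.

Let $U=\pi_2\Phi\otimes\Q$. As $H^3(\Pi;U)=0$, there is a
$\Z[1/p]$-homology equivalence $\Phi\to K(U,2)_{h\Pi}$. The space $E$ has
finitely many non-trivial homotopy groups, so $\Pi$ acts trivially on $U$
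by Lemma~\ref{invariants}. Thus $E\simeq K(U,2)$, and $W\simeq B\Gamma$
for an extension $\Gamma$ of $\Pi$ by
$U/\pi_2\Phi\cong(\Z/p^\infty)^s$. This group is discrete $p$-toral.

By (F2), the map $B\Gamma\to B\F$ is induced by some
$\rho:\Gamma\to S$. Its composite with $\gamma_T$ is null-homotopic, so
$\rho(\Gamma)\le T$. If $x\in\ker\rho$ had order $p$, the essential map
$B\langle x\rangle\to B\Gamma$ would lift to the $B\Z/p$-null space
$\Omega Y$, which is absurd. So $\rho$ is injective. Conversely,
$\theta|_{BT}$ lifts to $\Phi$, and then to $B\Gamma$ because
$H^2(T;U)=0$. This gives $\sigma:T\to\Gamma$ such that $\rho\sigma$ is
injective, by (F2). By (F1) the endomorphism $\rho\sigma$ of $T$ is onto.
Hence $\rho:\Gamma\to T$ is an isomorphism.
\end{proof}

We close by showing that the dichotomy fails for general $A$, even when
$H^1(A;\Fp)\neq0$.

\begin{example}\label{sharp}
{\rm Let $p=2$, $G=\Sigma_3$ and $A=B\Z/2\vee S^3$. A space is
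$\Sigma A$-null if and only if it is $\Sigma B\Z/2$-null and has no
homotopy above degree $3$. All maps $S^3\to BG$ are null-homotopic. By
Theorem~\ref{finite}, the base of Chach\'olski's fibration for $B\Z/2$ is
the $2$-connected space $(B\Sigma_3)^\wedge_3$. Its third Postnikov
section $K(\Z/3,3)$ is $\Sigma B\Z/2$-null, so by Lemma~\ref{chacholski}
it is the base for $A$. Hence $CW_AB\Sigma_3$ has exactly two non-trivial
homotopy groups, $\pi_1=\Sigma_3$ and $\pi_2=\Z/3$.}
\end{example}

\end{document}
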